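\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\p}{\partial}
\newcommand{\e}{\epsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}
\title{On sharp Rellich inequalities with distance weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\R^n$, $n\geq2$, and let $d$ be the distance to $\p\Omega$. Owen proved that on convex domains the inequality
$$\int_\Omega d^{-\sigma}|\Delta u|^2dx\geq C\int_\Omega d^{-\sigma-4}u^2dx,\quad\forall\;u\in C_c^\infty(\Omega)$$
holds for $\sigma=0$ with the one-dimensional constant. We find the best constant for every $\sigma\in\R$ when $\Omega$ is a half-space, a ball, or the complement of a linear subspace. For half-spaces and balls it is the one-dimensional constant $(\sigma+1)^2(\sigma+3)^2/16$ if $-3\leq\sigma\leq5$, but it is $(\sigma+1)^2(\sigma-1)$ if $\sigma\geq5$. We also extend Owen's theorem to all convex domains for $-3\leq\sigma\leq\frac{n+1}{n-1}$, and we show that for $\sigma\geq5$ the best constant depends on the convex domain.
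\end{abstract}
\maketitle

\noindent{\footnotesize{\bf 2020 MSC:} {\sl 26D10, 35A23, 35J30}}

\noindent{\footnotesize{\bf Keywords:} {\sl Rellich inequality, Hardy-Rellich inequality, best constant, distance to the boundary, convex domain}}

\section{Introduction}

Let $\Omega\subsetneq\R^n$ be open and $d(x)={\rm dist}(x,\p\Omega)$. If $\Omega$ is convex, the weighted Hardy inequality
\begin{equation}\label{hardy}
\int_\Omega d^{-\sigma}|\nabla u|^2dx\geq\frac{(\sigma+1)^2}{4}\int_\Omega d^{-\sigma-2}u^2dx,\quad\forall\;u\in C_c^\infty(\Omega)
\end{equation}
holds for every $\sigma>-1$, and the constant is sharp; see \cite{MMP} for $\sigma=0$ and \cite{A1} in general. Thus the best constant is that of the half-line, whatever the dimension, the convex domain and the exponent.

Consider now the second order analogues of \eqref{hardy}. For $\sigma\in\R$, let $R_\sigma(\Omega)$ and $H_\sigma(\Omega)$ be the largest constants such that, for all real $u\in C_c^\infty(\Omega)$,
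\begin{align}
\int_\Omega d^{-\sigma}|\Delta u|^2dx&\geq R_\sigma(\Omega)\int_\Omega d^{-\sigma-4}u^2dx,\label{R}\\
\int_\Omega d^{-\sigma}|\Delta u|^2dx&\geq H_\sigma(\Omega)\int_\Omega d^{-\sigma-2}|\nabla u|^2dx.\label{H}
\end{align}
On the half-line these constants are $(\sigma+1)^2(\sigma+3)^2/16$ and $(\sigma+1)^2/4$. The basic result in higher dimensions is due to Owen \cite{O}.

\smallskip\noindent
{\bf Theorem A.} {\it If $\Omega\subsetneq\R^n$ is a convex domain, then $R_0(\Omega)=\frac9{16}$.}

\smallskip
Theorem A was improved by remainder terms in \cite{B1,BT} and extended to other elliptic operators in \cite{BP}. Its proof relies on Plancherel's formula, which is no longer available once $|\Delta u|^2$ carries a weight. Avkhadiev \cite{A2,A3} studied Rellich inequalities with particular powers of $d$ on convex and on plane domains. Barbatis \cite{B2} obtained sharp weighted inequalities for the distance to a surface of codimension $k$, under a condition which reads $0\leq\sigma<k-4$ in our setting and so excludes $k=1$. Metafune-Negro-Spina \cite[Section 9]{MNS} treated singular operators on the half-space; for \eqref{R}, the range in which they identify the best constant corresponds to $-3<\sigma<-1$. For the distance to a point, the best constant is known for all $\sigma$ by Caldiroli-Musina \cite{CM}, see section 5.

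This leaves the following problem. {\it What is the best constant in \eqref{R} for a general exponent, and is it the one-dimensional constant on convex domains, as in \eqref{hardy}?} To our knowledge this was open even for the half-space $\R^n_+$. We first solve that case completely. The one-dimensional constant turns out to fail beyond an explicit exponent.

\begin{thm}\label{thm1}
Let $n\geq2$ and $\sigma\in\R$. Then $R_\sigma(\R^n_+)=\Lambda(\sigma)$, where
\begin{equation}\label{Lambda}
\Lambda(\sigma):=\begin{cases}0&\mbox{if }\sigma\leq-3,\\[2pt]
\dfrac{(\sigma+1)^2(\sigma+3)^2}{16}&\mbox{if }-3\leq\sigma\leq5,\\[6pt]
(\sigma+1)^2(\sigma-1)&\mbox{if }\sigma\geq5.\end{cases}
\end{equation}
Moreover, $H_\sigma(\R^n_+)=\frac{(\sigma+1)^2}{4}$ if $-1\leq\sigma\leq3$, and $H_\sigma(\R^n_+)=2(\sigma-1)$ if $\sigma\geq3$.
\end{thm}

For arbitrary convex domains, Theorem A persists on a whole interval of exponents, which is $-3\leq\sigma\leq3$ in the plane.

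\begin{thm}\label{thm2}
Let $n\geq2$ and let $\Omega\subsetneq\R^n$ be a convex domain. Then $R_\sigma(\Omega)\leq\Lambda(\sigma)$ for all $\sigma\in\R$, and
$$R_\sigma(\Omega)=\frac{(\sigma+1)^2(\sigma+3)^2}{16}\quad\mbox{for }\;-3\leq\sigma\leq\frac{n+1}{n-1}.$$
Moreover, $H_\sigma(\Omega)=\frac{(\sigma+1)^2}{4}$ for $-1\leq\sigma\leq\frac{n+3}{3(n-1)}$.
\end{thm}

The part $\sigma\leq-1$ is elementary and is included for completeness. One could still hope that $\Lambda(\sigma)$ is the best constant of every convex domain for every $\sigma$. This is true for balls, but false in general.

\begin{thm}\label{thm3}
Let $n\geq2$.
\begin{itemize}
\item[(i)] For the unit ball, $R_\sigma(\B^n)=\Lambda(\sigma)$ for all $\sigma\in\R$.
\item[(ii)] There is $\sigma_*<5$, independent of $n$, with the following property. For each $\sigma>\sigma_*$ we have $R_\sigma(\Omega)<\Lambda(\sigma)$ for the slab $\Omega=(0,2)\times\R^{n-1}$, and also for some smooth bounded convex domain $\Omega$.
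\end{itemize}
\end{thm}

We do not decide whether all convex domains have the same constant when $\frac{n+1}{n-1}<\sigma\leq\sigma_*$.

\medskip
The proofs rest on completing squares. For $A,B,D,\tau,m\in\R$ and $w\in C_c^\infty(\R)$, put
\begin{align*}
Q_{A,B,D}[w]&=\int_\R\Big[(w'')^2+A(w')^2+Bw^2+2\big((e^tw)'\big)^2-2De^{2t}w^2+e^{4t}w^2\Big]dt,\\
L_{\tau,m}w&=(\p_t-\tau)^2w-mw-e^{2t}w.
\end{align*}
Then
\begin{equation}\label{E1}
\int_\R(L_{\tau,m}w)^2dt=Q_{A,B,D}[w],\quad A=2(\tau^2+m),\;\;B=(\tau^2-m)^2,\;\;D=(\tau+1)^2-m.
\end{equation}
After separation of variables, the left side of \eqref{R} on $\R^n_+$ has this form. We subtract the right side and write the difference as a square again, with {\sl different} parameters $\tau,m$. The new square vanishes on the product $e^{\tau t}K_{\sqrt m}(e^t)$, where $K_\mu$ is the Macdonald function, and cut-offs of this product give the sharpness. For $\sigma\geq5$ the outcome is the identity
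\begin{equation}\label{E2}
\int_{\R^n_+}\frac{|\Delta u|^2}{y^\sigma}dx=(\sigma+1)^2(\sigma-1)\int_{\R^n_+}\frac{u^2}{y^{\sigma+4}}dx+\int_{\R^n_+}\Big|\Delta u-\frac{2(\sigma+1)}{y}u_y+\frac{(\sigma+1)^2}{y^2}u\Big|^2\frac{dx}{y^\sigma},
\end{equation}
where $y=d(x)$. Theorem \ref{thm3} comes from a version of \eqref{E2} with a potential and boundary terms. For Theorem \ref{thm2} we complete squares in the trace-free part of the Hessian.

\begin{Rem}
Optimizing the parameters in a completed square is a familiar device. It was used by Gesztesy-Littlejohn \cite{GL} for Rellich inequalities with a point singularity, and by Huang-Ye \cite{HY}, with a two-parameter product as ground state, for first order inequalities with anisotropic weights. The reduction to polyhedra in section 3 is borrowed from the first order theory, see \cite{A1}.
\end{Rem}

Throughout the paper we write
\begin{equation}\label{not}
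s=\sigma+1,\qquad\gamma=\frac{s+2}{2},\qquad P=\frac{s\gamma}{2}=\frac{s(s+2)}4.
\end{equation}
The one-dimensional constant in \eqref{R} is then $P^2$. We will often use
\begin{equation}\label{alg}
4P+1=(s+1)^2,\qquad P-2s=\frac{s(s-6)}4,\qquad P^2-(P-2s)^2=s^2(s-2).
\end{equation}
In particular $\Lambda(\sigma)\leq P^2$, with strict inequality for $\sigma>5$.

\section{Proof of Theorem \ref{thm1}}

We first check \eqref{E1}. Let $L_0=(\p_t-\tau)^2-m$. Integration by parts gives
$$\int_\R(L_0w)^2dt=\int_\R\Big[(w'')^2+2(\tau^2+m)(w')^2+(\tau^2-m)^2w^2\Big]dt.$$
With $v=e^tw$ we have $e^tL_0w=(\p_t-\tau-1)^2v-mv$, so that
$$-2\int_\R e^{2t}wL_0w\,dt=2\int_\R(v')^2dt-2\big[(\tau+1)^2-m\big]\int_\R v^2dt.$$
Adding these two equalities and $\int_\R e^{4t}w^2dt$ proves \eqref{E1}. We can now decide exactly when $Q_{A,B,D}$ is nonnegative on $C_c^\infty(\R)$.

\begin{lem}\label{key}
If $Q_{A,B,D}\geq0$, then $B\geq0$. If $A,B\geq0$, then $Q_{A,B,D}\geq0$ if and only if
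\begin{equation}\label{crit}
D\leq D_*:=1+\sqrt B+\sqrt{A+2\sqrt B}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $Q_{A,B,D}\geq0$. Translating the support of $w$ to $-\infty$ gives $\int_\R[(w'')^2+A(w')^2+Bw^2]dt\geq0$. Replacing $w$ by $w(\e t)$ and letting $\e\to0$ gives $B\geq0$.

Let $A,B\geq0$, and choose
$$\tau=\frac12\sqrt{A+2\sqrt B},\qquad m=\tau^2-\sqrt B.$$
Then $2(\tau^2+m)=A$, $(\tau^2-m)^2=B$ and $(\tau+1)^2-m=D_*$. By \eqref{E1},
\begin{equation}\label{sq}
Q_{A,B,D}[w]=\int_\R(L_{\tau,m}w)^2dt+2(D_*-D)\int_\R e^{2t}w^2dt.
\end{equation}
Hence \eqref{crit} is sufficient.

For the necessity, assume first $B>0$. Let $\mu=\sqrt m$, which is nonnegative or purely imaginary. As $\tau>0$ and $m<\tau^2$, we have ${\rm Re}\,\mu<\tau$. The function $w_0(t)=e^{\tau t}K_\mu(e^t)$ is real and nontrivial, and $L_{\tau,m}w_0=0$ by Bessel's equation. The functions $w_0,w_0',w_0''$ are $O(|t|e^{(\tau-{\rm Re}\,\mu)t})$ at $-\infty$, and they decay faster than any exponential at $+\infty$. Apply \eqref{sq} to $w_0(t)\chi(t/R)$, where $\chi$ is a cut-off function equal to $1$ near $0$, and let $R\to\infty$. We see that $Q_{A,B,D}\geq0$ forces $D\leq D_*$.

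If $B=0$ and $Q_{A,0,D}\geq0$, then $Q_{A,\e,D}\geq0$ for all $\e>0$. We conclude by the previous case, letting $\e\to0$.
\end{proof}

Write $x=(y,z)\in(0,\infty)\times\R^{n-1}$. We claim that \eqref{R} holds on $\R^n_+$ with a constant $C$ if and only if
\begin{equation}\label{1d}
\int_0^\infty y^{-\sigma}(f''-f)^2dy\geq C\int_0^\infty y^{-\sigma-4}f^2dy,\quad\forall\;f\in C_c^\infty(0,\infty).
\end{equation}
Indeed, take the Fourier transform in $z$. For each frequency $\xi\neq0$, the dilation $y\mapsto|\xi|y$ reduces the required inequality to \eqref{1d} for the real and imaginary parts. Conversely, insert
\begin{equation}\label{test}
u=f(y)\cos(z_1)\chi(z/R),\quad\chi\in C_c^\infty(\R^{n-1})\setminus\{0\}
\end{equation}
in \eqref{R}, divide by $R^{n-1}$ and let $R\to\infty$. In the same way, \eqref{H} is equivalent to \eqref{1d} with the right side replaced by $C\int_0^\infty y^{-\sigma-2}[(f')^2+f^2]dy$.

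Set $f(y)=y^\gamma w(t)$ with $t=\ln y$. Then $f''-f=y^{\gamma-2}L_{\tau,m}w$ with $\tau=-\frac{s+1}2$ and $m=\frac14$. Using \eqref{E1}, we get
\begin{align*}
\int_0^\infty y^{-\sigma}(f''-f)^2dy&=Q_{2P+1,\,P^2,\,P-s}[w],\\
\int_0^\infty y^{-\sigma-4}f^2dy&=\int_\R w^2dt,\\
\int_0^\infty y^{-\sigma-2}\big[(f')^2+f^2\big]dy&=\int_\R\big[(w')^2+\gamma^2w^2+e^{2t}w^2\big]dt.
\end{align*}

So \eqref{1d} means $Q_{2P+1,P^2-C,P-s}\geq0$. Note that $2P+1>0$, and define the strictly increasing function
$$E(\beta)=1+\beta+\sqrt{2P+1+2\beta},\quad\beta\geq0.$$
By Lemma \ref{key}, $R_\sigma(\R^n_+)=P^2-\beta_*^2$, where $\beta_*$ is the least $\beta\geq0$ with $E(\beta)\geq P-s$. We compute $\beta_*$ using \eqref{alg}.

\smallskip
{\bf Case $s\geq6$.} Here $P-2s\geq0$ and $2P+1+2(P-2s)=(s-1)^2$. Hence $E(P-2s)=P-s$, so $\beta_*=P-2s$ and $R_\sigma(\R^n_+)=s^2(s-2)$.

\smallskip
{\bf Case $0\leq s\leq6$.} Here $P\leq2s$, so $2P+1\geq4P+1-4s=(s-1)^2$. Hence $E(0)\geq s\geq P-s$ and $\beta_*=0$.

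\smallskip
{\bf Case $-2\leq s\leq0$.} Here $P\leq0$, so $2P+1\geq(s+1)^2$. Hence $E(0)\geq1+|s+1|\geq-s\geq P-s$, and again $\beta_*=0$.

\smallskip
{\bf Case $s\leq-2$.} Here $P\geq0$ and $E(P)=1+P+|s+1|=P-s$. Hence $\beta_*=P$ and $R_\sigma(\R^n_+)=0$.

\smallskip
This proves $R_\sigma(\R^n_+)=\Lambda(\sigma)$.

\medskip
We turn to \eqref{H}, with $s\geq0$. It holds with a constant $C\geq0$ if and only if $Q_{A,B,D}\geq0$ for
$$A=2P+1-C,\qquad B=\gamma^2\Big(\frac{s^2}4-C\Big),\qquad D=\frac{s(s-2)}4+\frac C2.$$
By Lemma \ref{key} we need $C\leq s^2/4$. For such $C$ we have $A\geq\gamma^2$, and $D-D_*$ is strictly increasing in $C$.

If $s\leq4$, take $C=s^2/4$. Then $D_*=1+\gamma$ and $D-D_*=\frac18(3s+4)(s-4)\leq0$. So $H_\sigma(\R^n_+)=s^2/4$.

If $s\geq4$, take $C=2s-4\leq s^2/4$. Then $\sqrt B=\frac14(s+2)(s-4)$ and $A+2\sqrt B=(s-1)^2$, which gives $D_*=\frac14(s^2+2s-8)=D$. So $H_\sigma(\R^n_+)=2s-4=2(\sigma-1)$. \qed

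\begin{Rem}
For $\sigma>5$ the constant $\Lambda(\sigma)$ is attained, although not by a compactly supported function. The profile $w_0$ in Lemma \ref{key} corresponds to $f(y)=y^{\sigma+3/2}K_\mu(y)$ with $\mu=\sqrt{\sigma+5/4}$. Any function whose Fourier transform in $z$ is $a(\xi)f(|\xi|y)$, with $a\in C_c^\infty(\R^{n-1}\setminus\{0\})$, makes both sides of \eqref{R} finite and equal.
\end{Rem}

\section{Proof of Theorem \ref{thm2}}

We begin with the upper bounds. Place the origin at a point of $\p\Omega$ with a unique supporting hyperplane; such points exist by the almost everywhere differentiability of convex functions. As $\lambda\to\infty$, the domains $\lambda\Omega$ increase to a half-space, and their distance functions converge locally uniformly to that of the half-space. Since $R_\sigma$ and $H_\sigma$ are invariant under dilations, a fixed test function on the half-space can be used in all $\lambda\Omega$ with $\lambda$ large. Therefore
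$$R_\sigma(\Omega)\leq R_\sigma(\R^n_+)=\Lambda(\sigma),\qquad H_\sigma(\Omega)\leq H_\sigma(\R^n_+).$$

For the lower bounds, fix $u\in C_c^\infty(\Omega)$. For every $x\in\Omega$ there is an affine function $\ell$ with $|\nabla\ell|=1$, $\ell\geq d$ in $\Omega$ and $\ell(x)=d(x)$. Choose such functions $\ell_1,\ell_2,\ldots$ along a dense sequence of points. Then $\min_{i\leq N}\ell_i\to d$ uniformly on the support of $u$. So it is enough to prove \eqref{R} and \eqref{H} when
$$d=\min(\ell_1,\ldots,\ell_N).$$
After removing redundant functions, the unit vectors $\nu_i=\nabla\ell_i$ are distinct.

Up to a null set, $\{d>0\}$ is the union of the polyhedral cells $\Omega_i=\{0<\ell_i<\ell_j\mbox{ for all }j\neq i\}$. On a common face of $\Omega_i$ and $\Omega_j$, the outer normal $e$ of $\Omega_i$ satisfies
\begin{equation}\label{face}
\nu_i-\nu_j=2ce,\qquad\nu_i\cdot e=-\nu_j\cdot e=c,\qquad\mbox{where }c=\frac{|\nu_i-\nu_j|}2>0.
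\end{equation}
Let $G$ be a vector field which is smooth up to the boundary in each cell and vanishes outside the support of $u$, and let $G_i$ be its restriction to $\Omega_i$. By the divergence theorem,
\begin{equation}\label{jump}
\sum_i\int_{\Omega_i}\dv G_i\,dx\geq0\quad\mbox{if }(G_i-G_j)\cdot e\geq0\mbox{ on every common face.}
\end{equation}
The condition holds for continuous fields. By \eqref{face}, it also holds for $G=\varphi\nabla d$ with $\varphi\geq0$ continuous.

In a cell $\Omega_i$ we write $y=\ell_i$, $\nu=\nu_i$ and $u_y=\nu\cdot\nabla u$. The symbols $\nabla'$, $\Delta'$ and $\dv'$ refer to the $n-1$ variables orthogonal to $\nu$. Since $(u_y-\gamma u/y)^2\geq0$,
\begin{equation}\label{pt}
y^{-s-1}u_y^2\geq\dv\big(\gamma y^{-s-2}u^2\nu\big)+\gamma^2y^{-s-3}u^2.
\end{equation}
By \eqref{jump}, for all $s\geq-2$,
\begin{equation}\label{dirH}
\int d^{-\sigma-2}(\nabla d\cdot\nabla u)^2dx\geq\gamma^2\int d^{-\sigma-4}u^2dx.
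\end{equation}

\medskip
{\bf Case $-2\leq s\leq0$.} In each cell,
$$-y^{-s-1}u\Delta u=y^{-s-1}|\nabla u|^2-\dv\Big(y^{-s-1}u\nabla u+\frac{s+1}2y^{-s-2}u^2\nu\Big)-(s+1)\gamma y^{-s-3}u^2.$$
We use \eqref{pt}, together with $\gamma-\frac{s+1}2=\frac12$ and $\gamma^2-(s+1)\gamma=-P=|P|$. This gives
$$-y^{-s-1}u\Delta u\geq\dv\Big(-y^{-s-1}u\nabla u+\frac12y^{-s-2}u^2\nu\Big)+|P|y^{-s-3}u^2.$$
By \eqref{jump}, $-\int d^{-\sigma-2}u\Delta u\,dx\geq|P|\int d^{-\sigma-4}u^2dx$. The Cauchy-Schwarz inequality now yields \eqref{R} with the constant $P^2$.

\medskip
{\bf Case $0\leq s\leq2\theta$, where $\theta=\frac n{n-1}$.} This is the range $-1\leq\sigma\leq\frac{n+1}{n-1}$. Since $\frac1{n-1}=\theta-1$,
$$|D^2u|^2\geq u_{yy}^2+2|\nabla'u_y|^2+(\theta-1)(\Delta'u)^2.$$
Multiplying by $\theta$ and subtracting $(\theta-1)(\Delta u)^2$, we obtain
\begin{equation}\label{tf}
(\Delta u)^2\geq\theta\big[(\Delta u)^2-|D^2u|^2\big]+\big[u_{yy}-(\theta-1)\Delta'u\big]^2+2\theta|\nabla'u_y|^2.
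\end{equation}
Let $X=\Delta u\,\nabla u-D^2u\,\nabla u$. Then $\dv X=(\Delta u)^2-|D^2u|^2$, so
$$y^{1-s}\big[(\Delta u)^2-|D^2u|^2\big]=\dv(y^{1-s}X)+(s-1)y^{-s}\big(u_y\Delta'u-\nabla'u\cdot\nabla'u_y\big).$$
For the other two terms of \eqref{tf} we complete the squares:
\begin{align*}
\big[u_{yy}-(\theta-1)\Delta'u\big]^2&\geq\frac sy\,u_y\big[u_{yy}-(\theta-1)\Delta'u\big]-\frac{s^2}{4y^2}u_y^2,\\
|\nabla'u_y|^2&\geq\frac sy\,\nabla'u\cdot\nabla'u_y-\frac{s^2}{4y^2}|\nabla'u|^2.
\end{align*}
Altogether,
\begin{align*}
y^{1-s}(\Delta u)^2\geq\;&\theta\dv(y^{1-s}X)+y^{-s}\Big[(s-\theta)u_y\Delta'u+\theta(s+1)\nabla'u\cdot\nabla'u_y+su_yu_{yy}\Big]\\
&-y^{-s-1}\Big[\frac{s^2}4u_y^2+\frac{\theta s^2}2|\nabla'u|^2\Big].
\end{align*}
Put $\kappa=\theta+\frac{(\theta-1)s}2$, so that $\theta(s+1)=(s-\theta)+2\kappa$. The first bracket equals
$$(s-\theta)\dv'(u_y\nabla'u)+\kappa\,\p_y|\nabla'u|^2+\frac s2\p_y(u_y^2)=\dv F,$$
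where
$$F=(s-\theta)u_y\nabla u+\Big[\Big(\theta-\frac s2\Big)u_y^2+\kappa|\nabla'u|^2\Big]\nu.$$
Now $y^{-s}\dv F=\dv(y^{-s}F)+sy^{-s-1}F\cdot\nu$ and $F\cdot\nu=\frac s2u_y^2+\kappa|\nabla'u|^2$. Hence
\begin{equation}\label{cell}
y^{1-s}(\Delta u)^2\geq\dv\big(\theta y^{1-s}X+y^{-s}F\big)+y^{-s-1}\Big[\frac{s^2}4u_y^2+s\Big(\theta-\frac s2\Big)|\nabla'u|^2\Big].
\end{equation}

It remains to check the condition in \eqref{jump}. The field $d^{1-s}X$ and the factor $d^{-s}$ are continuous. Since $\kappa\geq\theta-\frac s2\geq0$, the bracket in the definition of $F$ is at least $(\theta-\frac s2)|\nabla u|^2$ on both sides of a face. So \eqref{face} gives
$$(F_i-F_j)\cdot e\geq2c(s-\theta)(e\cdot\nabla u)^2+2c\Big(\theta-\frac s2\Big)|\nabla u|^2\geq cs(e\cdot\nabla u)^2\geq0.$$
Integrating \eqref{cell}, we arrive at
\begin{equation}\label{two}
\int d^{-\sigma}|\Delta u|^2dx\geq\int d^{-\sigma-2}\Big[\frac{s^2}4(\nabla d\cdot\nabla u)^2+s\Big(\theta-\frac s2\Big)\big(|\nabla u|^2-(\nabla d\cdot\nabla u)^2\big)\Big]dx.
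\end{equation}
By \eqref{dirH}, this implies \eqref{R} with the constant $s^2\gamma^2/4=P^2$.

Finally, $s(\theta-\frac s2)\geq\frac{s^2}4$ when $0\leq s\leq\frac{4\theta}3$, that is, when $-1\leq\sigma\leq\frac{n+3}{3(n-1)}$. In this range \eqref{two} gives \eqref{H} with the constant $s^2/4$. \qed

\section{Proof of Theorem \ref{thm3}}

Both parts use the following pointwise identity. With constant $V$ and the Fourier transform in $z$, it also gives \eqref{E2}.

\begin{lem}\label{ode}
Let $V\in C^1$ and $v\in C^2$ on an interval of $(0,\infty)$. Set
\begin{align*}
Tv&=v''-Vv-\frac{2s}yv'+\frac{s^2}{y^2}v,\\
\Phi&=2sy^{-s}\big[(v')^2-Vv^2\big]-2s^2y^{-s-1}vv'+s^2(s-1)y^{-s-2}v^2.
\end{align*}
Then
\begin{equation}\label{id}
y^{1-s}(v''-Vv)^2=s^2(s-2)y^{-s-3}v^2+y^{1-s}(Tv)^2+2sy^{-s}V'v^2+\Phi'.
\end{equation}
\end{lem}

\begin{proof}
Let $Mv=2sv'/y-s^2v/y^2$, so that $(v''-Vv)^2-(Tv)^2=2(v''-Vv)Mv-(Mv)^2$. Direct differentiation gives
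\begin{align*}
2y^{1-s}v''Mv&=\big[2sy^{-s}(v')^2-2s^2y^{-s-1}vv'\big]'+4s^2y^{-s-1}(v')^2-2s^2(s+1)y^{-s-2}vv',\\
-y^{1-s}(Mv)^2&=-4s^2y^{-s-1}(v')^2+4s^3y^{-s-2}vv'-s^4y^{-s-3}v^2,\\
-2y^{1-s}Vv\,Mv&=-\big[2sy^{-s}Vv^2\big]'+2sy^{-s}V'v^2.
\end{align*}
Add these three lines, and use
$$2s^2(s-1)y^{-s-2}vv'=\big[s^2(s-1)y^{-s-2}v^2\big]'+s^2(s-1)(s+2)y^{-s-3}v^2.$$
As $s^2(s-1)(s+2)-s^4=s^2(s-2)$, we get \eqref{id}.
\end{proof}

\medskip
{\bf The ball.} By Theorem \ref{thm2}, we only need the lower bound, and only for $s>0$. Let $r=|x|$ and $y=1-r$; primes denote derivatives in $y$. Expand $u\in C_c^\infty(\B^n)$ in an orthonormal basis of spherical harmonics. A coefficient of degree $l$ has the form $f=r^lh(r^2)$ with $h$ smooth, and it vanishes near $y=0$. Put
$$v=r^{\frac{n-1}2}f,\qquad\nu=l+\frac{n-2}2,\qquad V=\frac{\nu^2-1/4}{(1-y)^2},\qquad I=\int_0^1y^{-s-3}v^2dy.$$
By orthogonality it suffices to prove, for each coefficient,
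\begin{equation}\label{mode}
J:=\int_0^1y^{1-s}(v''-Vv)^2dy\geq\Lambda(\sigma)I.
\end{equation}

\smallskip
{\bf Case $\nu\geq\frac12$.} Here $V\geq0$ and $V'\geq0$. Near $r=0$ we have $v=O(r^{\nu+1/2})$ and $v'=O(r^{\nu-1/2})$. If $\nu=\frac12$, then $V=0$ and $\Phi(1)=2sv'(1)^2\geq0$. Otherwise $\nu\geq1$ and $\Phi\to0$ as $y\to1$. In both cases \eqref{id} gives
\begin{equation}\label{J}
J\geq s^2(s-2)I+\int_0^1y^{1-s}(Tv)^2dy.
\end{equation}
This proves \eqref{mode} for $s\geq6$.

Let $0<s<6$. We have $vv'\to0$ and $v\to0$ as $y\to1$. Hence $\int_0^1y^{-s-2}vv'dy=\gamma I$, and $\int_0^1y^{-s-1}(v')^2dy\geq\gamma^2I$ by \eqref{pt}. Integrating by parts,
\begin{align*}
-\int_0^1y^{-s-1}v\,Tv\,dy&=\int_0^1y^{-s-1}\big[(v')^2+Vv^2\big]dy+(s-1)\int_0^1y^{-s-2}vv'dy-s^2I\\
&\geq\big[\gamma^2+(s-1)\gamma-s^2\big]I=(2s-P)I.
\end{align*}
Since $2s-P>0$, the Cauchy-Schwarz inequality bounds the last term of \eqref{J} from below by $(2s-P)^2I$. By \eqref{alg}, $J\geq P^2I$.

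\smallskip
{\bf Case $\nu=0$.} This is the radial component in the disc. Let $g=f'$, which is $O(r)$ at the centre, and let $\eta=y/r$. Then $\Delta f=g'-g/r$, so
$$J=\int_0^1y^{1-s}\Big(g'-\frac gr\Big)^2r\,dy=\int_0^1y^{1-s}(g')^2r\,dy+\int_0^1y^{-s-1}\big[\eta^2-(s-1)\eta\big]g^2r\,dy.$$
From $(g')^2\geq sgg'/y-s^2g^2/(4y^2)$ and an integration by parts,
$$\int_0^1y^{1-s}(g')^2r\,dy\geq\int_0^1y^{-s-1}\Big(\frac{s^2}4+\frac s2\eta\Big)g^2r\,dy.$$
Thus $J\geq\int_0^1y^{-s-1}\rho\,g^2r\,dy$ with $\rho=\frac{s^2}4+(1-\frac s2)\eta+\eta^2$. We compute
$$(\gamma+\eta)\rho=\frac{s^2\gamma}4+\eta(1+\eta)^2\geq\frac{s^2\gamma}4.$$
Completing one more square,
$$\rho\,g^2\geq\frac{s^2\gamma}4\cdot\frac{(f')^2}{\gamma+\eta}\geq\frac{s^2\gamma}4\Big[\frac{2ff'}y-(\gamma+\eta)\frac{f^2}{y^2}\Big].$$
As $\int_0^12y^{-s-2}ff'r\,dy=\int_0^1y^{-s-3}(2\gamma+\eta)f^2r\,dy$, we obtain $J\geq\frac14s^2\gamma^2I=P^2I\geq\Lambda(\sigma)I$. Part (i) is proved.

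\medskip
{\bf The slab.} Let $S=(0,2)\times\R^{n-1}$, where $d=\min(y,2-y)$, and assume first $s\geq6$. Fix $\omega>0$ with $2\omega^2>s(s-1)$, and take $V=\omega^2$ in Lemma \ref{ode}. Let $v$ be the solution on $(0,1]$ of
$$Tv=0,\qquad v(1)=1,\qquad v'(1)=0.$$
It is a linear combination of $y^{s+1/2}K_\mu(\omega y)$ and $y^{s+1/2}I_\mu(\omega y)$, with $\mu=\sqrt{s+1/4}$. The inequality $s+\frac12-\mu\geq\gamma$ is equivalent here to $s\geq6$. Hence $v=O(y^\gamma)$ and $v'=O(y^{\gamma-1})$ as $y\to0$.

Let $\chi$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\e>0$, put $v_\e(y)=\chi(\ln y/\ln\e)v(y)$. Then $Tv_\e$ is supported in $[\e^2,\e]$, where $|Tv_\e|\leq Cy^{\gamma-2}/|\ln\e|$. Therefore $\int_0^1y^{1-s}(Tv_\e)^2dy=O(1/|\ln\e|)$. Integrating \eqref{id},
$$\int_0^1y^{-\sigma}(v_\e''-\omega^2v_\e)^2dy-\Lambda(\sigma)\int_0^1y^{-\sigma-4}v_\e^2dy=s\big[s(s-1)-2\omega^2\big]+O\Big(\frac1{|\ln\e|}\Big).$$
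This is negative for small $\e$. The left side is continuous in $\sigma$ for fixed $v_\e$ and $\omega$. So the pair chosen for $\sigma=5$ also makes it negative on some interval $(\sigma_*,5]$, which does not depend on $n$.

Let $\sigma>\sigma_*$. Since $v_\e'(1)=0$, the function $v_\e(\min(y,2-y))$ belongs to $C_c^2(0,2)$. We approximate it in $C^2$ by some $f\in C_c^\infty(0,2)$, and use \eqref{test} with $\cos(\omega z_1)$ in place of $\cos(z_1)$. For large $R$ we get $u\in C_c^\infty(S)$ whose quotient in \eqref{R} is less than $\Lambda(\sigma)$. Thus $R_\sigma(S)<\Lambda(\sigma)$.

Finally, suppose that $u$ is supported in $\{|z|\leq R_0\}$. Let $\psi$ be smooth, convex and nondecreasing, with $\psi=0$ on $[0,R_0+1]$ and $\psi(\infty)=\infty$. The domain $\Omega=\{(y-1)^2+\psi(|z|)<1\}$ is smooth, bounded and convex. Its distance function agrees with that of $S$ on the support of $u$, so $R_\sigma(\Omega)<\Lambda(\sigma)$. \qed

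\section{Further remarks}

Lemma \ref{key} also settles the case of the distance to a subspace of higher codimension. For a point, Caldiroli-Musina \cite{CM} proved the following.

\smallskip\noindent
{\bf Theorem B.} {\it For $k\geq2$ and $\sigma\in\R$,
$$R_\sigma(\R^k\setminus\{0\})=M_{k,\sigma}:=\min_{l=0,1,2,\ldots}\frac{(\sigma+k+2l)^2(\sigma+4-k-2l)^2}{16}.$$}

Let $x=(y,z)\in\R^k\times\R^{n-k}$ and $\Omega_k=\{y\neq0\}$, so that $d=|y|$. Sharp Rellich inequalities on $\Omega_k$ in restricted ranges of exponents are contained in \cite{B2,R}. Very recently, Kalaman-Ozawa-Yessirkegenov \cite{KOY} obtained Rellich identities on $\Omega_k$ with all power weights, for operators which act on $y$ only. For the full Laplacian the answer is as follows.

\begin{thm}
Let $2\leq k\leq n-1$. Then $R_\sigma(\Omega_k)=M_{k,\sigma}$ if $\sigma>-k$, and $R_\sigma(\Omega_k)=0$ if $\sigma\leq-k$.
\end{thm}

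\begin{proof}
Let $b=1+\frac\sigma2$ and $\nu_l=l+\frac{k-2}2$. Then $M_{k,\sigma}=\delta^2$ with $\delta=\min_l|b^2-\nu_l^2|$. We argue as for \eqref{1d}, now also expanding in spherical harmonics in $y$. The component of degree $l$ is governed by the operator
$$f''+\frac{k-1}rf'-\frac{l(l+k-2)}{r^2}f-f,\qquad r=|y|,$$
with the measure $r^{k-1}dr$. The substitution $f=r^{b-\nu_0}w(\ln r)$ turns it into $r^{b-\nu_0-2}L_{-b,\nu_l^2}w$. By \eqref{E1}, inequality \eqref{R} holds with a constant $C$ if and only if, for every $\nu\in\{\nu_0,\nu_1,\ldots\}$, we have $Q_{A,B,D}\geq0$ with
$$A=2(b^2+\nu^2),\qquad B=(b^2-\nu^2)^2-C,\qquad D=1+b^2-\nu^2-2b.$$
By Lemma \ref{key}, $C\leq\delta^2$ is necessary.

Let $\sigma\leq-k$, that is, $b\leq-\nu_0$. Take $\nu=\nu_0$, and suppose that $C>0$ is admissible. Then $0\leq\sqrt B<b^2-\nu^2$, so $D_*<1+b^2-\nu^2+2|b|=D$. This contradicts \eqref{crit}.

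Let $\sigma>-k$ and $C=\delta^2$. If $\nu\geq|b|$, then $D\leq1+2|b|\leq1+\sqrt A\leq D_*$. If $\nu<|b|$, then $b>\nu$, because $b>-\nu_0\geq-\nu$. The largest $\nu_j<b$ satisfies $b-\nu_j\leq1$, so $\delta\leq b^2-\nu_j^2\leq2b$. Hence $\sqrt B\geq b^2-\nu^2-\delta\geq D-1$. Thus \eqref{crit} holds for every $\nu$.
\end{proof}

We end with a bound in the plane. Although the constant depends on the convex domain for large $\sigma$, its growth is always cubic.

\begin{prop}
If $\Omega\subsetneq\R^2$ is a convex domain and $\sigma>0$, then $\frac14\sigma(\sigma+3)^2\leq R_\sigma(\Omega)\leq\Lambda(\sigma)$.
\end{prop}

\begin{proof}
We use Carleman's classical inequality for the Cauchy-Riemann operator,
$$\int e^\varphi|(\p_1+i\p_2)\psi|^2dx\geq\int e^\varphi\Delta\varphi\,|\psi|^2dx,$$
where $\varphi$ is real and smooth and $\psi\in C_c^\infty$ is complex valued. It follows from $[Z^*,Z]=\Delta\varphi$ for $Z=e^{\varphi/2}(\p_1+i\p_2)e^{-\varphi/2}$.

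Take $\psi=\p_1u-i\p_2u$, so that $(\p_1+i\p_2)\psi=\Delta u$. Since $d$ is concave, $\Delta(-\sigma\ln d)\geq\sigma d^{-2}$ in the sense of distributions. Letting $\varphi$ run through mollifications of $-\sigma\ln d$, we get $H_\sigma(\Omega)\geq\sigma$. The lower bound follows from \eqref{hardy} with $\sigma+2$ in place of $\sigma$. The upper bound is part of Theorem \ref{thm2}.
\end{proof}

\end{document}
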